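\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{egg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Cubulating the associahedron using left-to-right maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{associahedron, mixed subdivision, Pitman--Stanley polytope, Bruhat interval polytope}

\begin{abstract}
Gandhi and Udell used a degeneration of the brick variety to cut the Loday associahedron into $(n-1)!$ combinatorial cubes, each a Minkowski sum of Bruhat interval polytopes, which fit together like the unit cubes of a $1\times2\times\dots\times(n-1)$ box. We give a short elementary proof of their theorem. We write the associahedron as a sum of Pitman--Stanley polytopes, lift each summand by a linear function, and read off the upper faces one coordinate at a time. The proof also shows that the subdivision is regular.
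\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \textit{associahedron} $K_n$ is a polytope of dimension $n-1$ whose faces record the ways of inserting brackets into a word with $n+1$ letters. Its vertices are the complete bracketings, or equivalently the binary trees with $n$ internal vertices. It goes back to Tamari \cite{T51} and Stasheff \cite{S63}, and it has since been realized in many ways. This paper is about the \textit{Loday realization} \cite{SS94,L04}, which Postnikov \cite[\S8.2]{P09} showed to be the Minkowski sum
\begin{equation}\label{eq:loday}
K_n=\sum_{1\le i\le j\le n}\Delta_{[i,j]},\qquad \Delta_{[i,j]}=\conv\{\varepsilon_i,\varepsilon_{i+1},\dots,\varepsilon_j\},
\end{equation}
where $\varepsilon_1,\dots,\varepsilon_n$ is the standard basis of $\R^n$. We assume $n\ge2$ throughout.

Harada, Horiguchi, Masuda and Park \cite{HHMP} cut the \textit{permutahedron} into $(n-1)!$ combinatorial cubes, each of them a \textit{Bruhat interval polytope}. Gandhi and Udell \cite{GU25,GU26} discovered that $K_n$ can be cut into $(n-1)!$ cubes as well, and that these are glued like the unit cubes of a $1\times2\times\dots\times(n-1)$ box. Their proof is geometric. They construct a flat degeneration of Escobar's brick variety \cite{E16} to a reduced union of products of Richardson varieties. They then apply a theorem of Knutson, Sanchez and Sherman-Bennett \cite[Theorem 3.1]{KSS26} to turn the degeneration into a subdivision, and finally match the poset of torus-orbit closures with the face poset of the box.

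Our purpose is to prove the cubulation theorem directly, with the same cells. Besides \eqref{eq:loday} and the definition of a regular subdivision, we need only two textbook properties of the Bruhat order, and these serve only to name the cells. The degeneration theorem \cite[Theorem 1.1]{GU26} is a separate statement about arbitrary brick varieties, which we neither use nor reprove.

We also find that the cubulation is \textit{regular}, which is not asserted in \cite{GU26}. For the corresponding subdivisions of the permutahedron, regularity was established in \cite{KSS26}. Related subdivisions of Mirkovi\'c--Vilonen polytopes appear in \cite{BDK26}, but $K_n$ is not such a polytope when $n\ge3$ \cite{S23}.

\subsection{Finding the box one coordinate at a time}

Group the terms of \eqref{eq:loday} by their left endpoint:
\[
K_n=P_1+\dots+P_n,\qquad P_i=\sum_{j=i}^n\Delta_{[i,j]}.
\]
The face of $P_i$ on which a vector $z$ is maximized depends only on where the left-to-right maxima of $z_i,\dots,z_n$ occur. Now fix $y\in\R^n$, and maximize the tilted vector $y+i\cdot(1,2,\dots,n)$ on $P_i$. As $i$ grows, the tilt gets steeper and position $k$ has fewer predecessors to beat. So once $k$ becomes a left-to-right maximum it remains one. The moment at which this happens is the $k$th coordinate of the box, and it can be prescribed freely by choosing $y_k$ after $y_1,\dots,y_{k-1}$.

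Several ingredients come from earlier work. Lifting each summand by a linear function is the classical way to construct mixed subdivisions \cite{B92,HS95}. The $P_i$ are Pitman--Stanley polytopes, which are well known to be combinatorial cubes \cite{PS02}, \cite[\S8.5]{P09}. The Minkowski decomposition, the cells, and their labeling by the box are due to Gandhi and Udell, and our tilt is a polyhedral counterpart of their degeneration, which moves the $i$th flag by the $i$th power of a one-parameter subgroup \cite[\S5.3]{GU26}. What we add is the direct computation of all the cells in Theorem \ref{thm:box}.

\subsection{The cubulation in terms of Bruhat intervals}

Let $e$ be the identity of $S_n$, let $s_k$ swap $k$ and $k+1$, and let $\le$ be the Bruhat order. Permutations are composed from right to left, and an empty product is $e$. For $u\le v$, the \textbf{twisted Bruhat interval polytope} (cf.\ \cite{KW15,TW15}) is
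\[
\tilde P_{u,v}=\conv\{\nu(w):u\le w\le v\},\qquad \nu(w)=\bigl(n+1-w^{-1}(k)\bigr)_{k=1}^n .
\]
Put $\sigma_1=s_1\cdots s_{n-1}$ and $\alpha_1=e$. For $2\le i\le n+1$, put $\sigma_i=s_1\cdots s_{n-i+1}$ and $\alpha_i=\sigma_2\cdots\sigma_i$. Define
\[
L=\{(e,v_1\alpha_1,\dots,v_n\alpha_n): v_1\ge\dots\ge v_n,\ \ v_i\le s_{i+1}\cdots s_{n-1}\text{ for all }i\}.
\]
The \textbf{standard cubulation} is the subdivision of the $1\times2\times\dots\times(n-1)$ box into unit cubes. Apart from the word ``regular'', the following is Theorems 1.4 and 1.5 of \cite{GU26}, together with the statement from \cite[\S6.1]{GU26} that the subdivision is mixed.

\begin{thm}[proved in \S\ref{sub:maximal}]\label{thm:main}
There is a vector $\tau\in\Z^n$ for which the following hold.
\begin{enumerate}
\item We have $\tau-K_n=\sum_{i=1}^n\tilde P_{\alpha_i,\alpha_{i+1}}$, and each summand is a combinatorial cube.
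\item The polytopes
\[
C_{u_\bullet}=\sum_{i=1}^n\tilde P_{u_i,\,u_{i-1}\sigma_i},\qquad u_\bullet=(u_0,\dots,u_n)\in L,
\]
are the maximal cells of a regular subdivision of $\tau-K_n$, and so they meet along common faces. The subdivision is mixed with respect to the sum in (1).
\item Its face poset is isomorphic to that of the standard cubulation. Hence every $C_{u_\bullet}$ is a combinatorial $(n-1)$-cube, and there are $(n-1)!$ maximal cells and $n!$ vertices.
\end{enumerate}
\end{thm}

\subsection{Outline of the paper}

In Section \ref{sec:summands} we recall the lifting construction, list the faces of $P_i$, and recognize them as Bruhat interval polytopes. In Section \ref{sec:subdivision} we compute the subdivision and deduce Theorem \ref{thm:main}. We end by recovering the relation with bracket vectors from \cite[\S3.4]{GU26}.

\section*{AI statement}

This paper was written by an AI system. Its proofs have not been checked by computer.

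\section{The summands of the associahedron}\label{sec:summands}

This section collects three short lemmas. We treat lifts of Minkowski sums in \S\ref{sub:lifts}, the faces of $P_i$ in \S\ref{sub:PS}, and the translation into permutations in \S\ref{sub:bruhat}.

\subsection{Polytopes and lifts}\label{sub:lifts}

All faces are taken to be nonempty. For a polytope $Q\subset\R^n$ and $y\in\R^n$, let $Q^y$ be the face of $Q$ on which $\langle y,\cdot\rangle$ is largest. If $Q=Q_1+\dots+Q_m$ and $x_i\in Q_i$, then
\begin{equation}\label{eq:sum}
x_1+\dots+x_m\in Q^y\iff x_i\in Q_i^y\text{ for all }i.
\end{equation}
Therefore $Q^y=\sum_iQ_i^y$, and $Q^y\subseteq Q^z$ if and only if $Q_i^y\subseteq Q_i^z$ for all $i$.

A \textbf{subdivision} of $Q$ is a polytopal complex whose union is $Q$. Its members are its \textbf{cells}, and they form its \textbf{face poset} under inclusion. It is \textbf{mixed} with respect to $Q=\sum_iQ_i$ if every cell is a sum $\sum_iF_i$ with $F_i$ a face of $Q_i$.

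Suppose that $\hat Q\subset\R^n\times\R$ is a polytope that projects onto $Q$. The union of its \textbf{upper faces} $\hat Q^{(y,1)}$, $y\in\R^n$, is the graph of the concave function $x\mapsto\max\{t:(x,t)\in\hat Q\}$. So this union projects bijectively onto $Q$, and the images of the upper faces form a subdivision with the same inclusions. Subdivisions of this kind are called \textbf{regular}; see \cite[\S5.1]{Z95}.

\begin{lem}[cf.\ \cite{B92,HS95}]\label{lem:lift}
Let $Q=Q_1+\dots+Q_m$ and $h_1,\dots,h_m\in\R^n$. The polytopes
\[
C(y)=\sum_{i=1}^mQ_i^{\,y+h_i},\qquad y\in\R^n,
\]
are the cells of a regular mixed subdivision of $Q$. Moreover, $C(y)\subseteq C(z)$ if and only if $Q_i^{\,y+h_i}\subseteq Q_i^{\,z+h_i}$ for all $i$.
\end{lem}

\begin{proof}
Let $\hat Q_i=\{(x,\langle h_i,x\rangle):x\in Q_i\}$ and $\hat Q=\sum_i\hat Q_i$. The projection maps $\hat Q_i$ bijectively onto $Q_i$, and it takes $\hat Q_i^{(y,1)}$ to $Q_i^{\,y+h_i}$. Both claims follow by applying \eqref{eq:sum} to $\hat Q$.
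\end{proof}

\subsection{Pitman--Stanley polytopes}\label{sub:PS}

Next we describe the faces of $P_i$. For integers $i,j$ we write $[i,j]=\{k\in\Z:i\le k\le j\}$.

\begin{nota}
For $J\subseteq[i+1,n]$ and $j\in[i,n]$, let $m_J(j)=\max([i,j]\setminus J)$, and put
\[
p_i(J)=\sum_{j=i}^n\varepsilon_{m_J(j)}\in P_i .
\]
For $A\subseteq B\subseteq[i+1,n]$, put $F_i(A,B)=\conv\{p_i(J):A\subseteq J\subseteq B\}$.
\end{nota}

In other words, cut $[i,n]$ into \textbf{blocks} of consecutive integers, starting a new block at each element outside $J$. The vector $p_i(J)$ has the size of each block in that block's first position, and zeros elsewhere.

\begin{lem}\label{lem:faces}
For $z\in\R^n$ we have $P_i^z=F_i(A,B)$, where
\[
A=\Bigl\{k\in[i+1,n]:z_k<\max_{i\le l<k}z_l\Bigr\},\qquad
B=\Bigl\{k\in[i+1,n]:z_k\le\max_{i\le l<k}z_l\Bigr\}.
\]
Every pair $A\subseteq B\subseteq[i+1,n]$ arises from some $z$, and $F_i(A,B)\subseteq F_i(A',B')$ if and only if $A'\subseteq A$ and $B\subseteq B'$. In particular, $P_i$ is a combinatorial $(n-i)$-cube.
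\end{lem}

\begin{proof}
Let $M_j=\max(z_i,\dots,z_j)$. By \eqref{eq:sum}, the point $p_i(J)$ lies in $P_i^z$ exactly when $z_{m_J(j)}=M_j$ for all $j\in[i,n]$. This equality holds for $j=i$. Given that it holds for $j-1$, it holds for $j$ if and only if either $j\in J$ and $z_j\le M_{j-1}$, or $j\notin J$ and $z_j\ge M_{j-1}$. Hence
\begin{equation}\label{eq:member}
p_i(J)\in P_i^z\iff A\subseteq J\subseteq B.
\end{equation}
Thus every face contains some $p_i(J)$, so every vertex is of this form, and \eqref{eq:member} gives $P_i^z=F_i(A,B)$. To obtain a given pair $A\subseteq B$, choose $z_{i+1},\dots,z_n$ in turn. The criterion for inclusion now follows from \eqref{eq:member}, and it describes the face poset of a cube.
\end{proof}

\subsection{Permutations and Bruhat interval polytopes}\label{sub:bruhat}

We use two standard facts about the Bruhat order on a symmetric group \cite[Theorem 2.2.2 and Proposition 2.3.4]{BB05}.
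\begin{itemize}
\item[(B1)] Fix a reduced word for $v$. Then $u\le v$ if and only if some subword of it is a reduced word for $u$.
\item[(B2)] Right multiplication by the longest element is an order-reversing involution.
\end{itemize}
For $J\subseteq[2,n]$, let $c_J$ be the product of the $s_{k-1}$ over $k\in J$, taken in increasing order. A word with distinct letters is reduced, and all reduced words of a permutation use the same set of letters. So (B1) shows that $J\mapsto c_J$ is an order isomorphism from the subsets of $B\subseteq[2,n]$ onto the permutations below $c_B$.

Right multiplication by $\sigma_{i+1}$ moves the first entry of a permutation to position $n-i+1$. By induction, for $1\le i\le n$ the one-line notation of $\alpha_i$ is
\begin{equation}\label{eq:alpha}
\alpha_i=(i,\,i+1,\dots,n,\ i-1,\dots,2,\,1),
\end{equation}
and from this we see that $\alpha_{i+1}=c_{[i+1,n]}\alpha_i$.

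\begin{lem}\label{lem:bruhat}
Let $\tau_i=(1,2,\dots,i-1,\ n+1,n,\dots,i+1)\in\Z^n$. For $A\subseteq B\subseteq[i+1,n]$, we have $c_A\alpha_i\le c_B\alpha_i$ and
\[
\tilde P_{c_A\alpha_i,\,c_B\alpha_i}=\tau_i-F_i(A,B).
\]
\end{lem}

\begin{proof}
Let $W=\langle s_i,\dots,s_{n-1}\rangle$ be the symmetric group of $[i,n]$. By (B1), it is a lower set of $S_n$, and the induced order is its own Bruhat order. By \eqref{eq:alpha} we have $\alpha_i=w_Ww_0$, where $w_W$ and $w_0$ are the longest elements of $W$ and $S_n$. Applying (B2) first in $W$ and then in $S_n$, we find that $x\mapsto x\alpha_i$ is an order isomorphism from $W$ onto an upper set of $S_n$. So the Bruhat interval from $c_A\alpha_i$ to $c_B\alpha_i$ is $\{c_J\alpha_i:A\subseteq J\subseteq B\}$.

It remains to check that $\nu(c_J\alpha_i)=\tau_i-p_i(J)$. For $k<i$, both sides have $k$th coordinate $k$. On a block $[r,t]$, the permutation $c_J$ acts as $s_r\cdots s_{t-1}$, which is the cycle $r\mapsto r+1\mapsto\dots\mapsto t\mapsto r$. Hence $c_J^{-1}(k)=k-1+p_i(J)_k$ for all $k\ge i$. Since $\alpha_i^{-1}(l)=l-i+1$ for $l\ge i$, we get
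\[
\nu(c_J\alpha_i)_k=n+i-c_J^{-1}(k)=(n+i+1-k)-p_i(J)_k\qquad(k\ge i).\qedhere
\]
\end{proof}

\section{The subdivision of the associahedron}\label{sec:subdivision}

We construct the subdivision and find its face poset in \S\ref{sub:box}. Its maximal cells are identified in \S\ref{sub:maximal}, which completes the proof of Theorem \ref{thm:main}. In \S\ref{sub:bracket} we locate the vertices of $K_n$ in the box.

\subsection{Thresholds and the face poset}\label{sub:box}

It is convenient to give the box a first coordinate that is always zero. Vectors are compared coordinatewise.

\begin{nota}
Let $\LL$ be the set of pairs $(a,b)\in\Z^n\times\Z^n$ such that $0\le a_k\le b_k\le k-1$ and $b_k-a_k\le1$ for all $k$. The faces of the standard cubulation are the sets $\{x\in\R^n:a\le x\le b\}$ with $(a,b)\in\LL$. For an integer point $d$ of the box, let $J_i(d)=\{k:d_k\ge i\}$, which is a subset of $[i+1,n]$. For $(a,b)\in\LL$, put
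\[
G(a,b)=\sum_{i=1}^nF_i\bigl(J_i(a),J_i(b)\bigr).
\]
\end{nota}

\begin{thm}\label{thm:box}
The polytopes $G(a,b)$, for $(a,b)\in\LL$, are the cells of a regular mixed subdivision of $K_n=P_1+\dots+P_n$. We have $G(a,b)\subseteq G(a',b')$ if and only if $a'\le a$ and $b\le b'$. Thus $G$ is an isomorphism from the face poset of the standard cubulation to that of the subdivision.
\end{thm}

\begin{proof}
We apply Lemma \ref{lem:lift} with $h_i=(i,2i,\dots,ni)$. Given $y\in\R^n$, define the \textbf{thresholds}
\[
\theta_k(i)=\max_{i\le l<k}\bigl(y_l-i(k-l)\bigr),\qquad 1\le i<k\le n.
\]
They are chosen so that $z=y+h_i$ satisfies
\begin{equation}\label{eq:threshold}
z_k-\max_{i\le l<k}z_l=y_k-\theta_k(i).
\end{equation}
Increasing $i$ removes a term from the maximum defining $\theta_k(i)$ and strictly lowers all the others. Hence
\[
\theta_k(1)>\theta_k(2)>\dots>\theta_k(k-1).
\]
Let $a_k$ be the number of these thresholds that are $>y_k$, and $b_k$ the number that are $\ge y_k$. At most one threshold equals $y_k$, so $(a,b)\in\LL$. For $i<k$, we have $y_k<\theta_k(i)$ exactly when $a_k\ge i$, and $y_k\le\theta_k(i)$ exactly when $b_k\ge i$. By \eqref{eq:threshold} and Lemma \ref{lem:faces},
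\[
P_i^{\,y+h_i}=F_i\bigl(J_i(a),J_i(b)\bigr)\qquad\text{for all }i.
\]
So the cell $C(y)$ equals $G(a,b)$.

Every $(a,b)\in\LL$ occurs. Indeed, the thresholds $\theta_k(i)$ depend only on $y_1,\dots,y_{k-1}$. They divide the real line into $k$ open intervals and $k-1$ points, and placing $y_k$ in these gives each of the $2k-1$ allowed values of $(a_k,b_k)$. We may therefore choose $y_1,\dots,y_n$ in turn.

Finally, by Lemmas \ref{lem:lift} and \ref{lem:faces}, we have $G(a,b)\subseteq G(a',b')$ if and only if $J_i(a')\subseteq J_i(a)$ and $J_i(b)\subseteq J_i(b')$ for all $i$. This says that $a'\le a$ and $b\le b'$.
\end{proof}

\begin{egg}
Let $n=3$. The vertices $G(d,d)=\sum_ip_i(J_i(d))$ are
\[
\begin{array}{c|ccc}
 & d_3=0 & d_3=1 & d_3=2\\ \hline
d_2=0 & (1,2,3) & (1,3,2) & (1,4,1)\\
d_2=1 & (2,1,3) & (3,1,2) & (3,2,1)
\end{array}
\]
The point $(1,3,2)$ is the midpoint of an edge of the pentagon $K_3$, and the other five points are its vertices. The segment given by the middle column cuts the pentagon into two quadrilaterals.
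\end{egg}

\begin{rmk}
The proofs of Lemma \ref{lem:faces} and Theorem \ref{thm:box} apply unchanged to $\sum_{i\le j}\lambda_{ij}\Delta_{[i,j]}$ for any weights $\lambda_{ij}>0$, once we set $p_i(J)=\sum_j\lambda_{ij}\varepsilon_{m_J(j)}$.
\end{rmk}

\subsection{The maximal cells}\label{sub:maximal}

All that is left is to rewrite the maximal cells in terms of permutations.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\tau=\tau_1+\dots+\tau_n$. Lemma \ref{lem:bruhat} with $A=\emptyset$ and $B=[i+1,n]$ gives $\tilde P_{\alpha_i,\alpha_{i+1}}=\tau_i-P_i$, which is a combinatorial cube by Lemma \ref{lem:faces}. Summing over $i$ proves (1).

By Theorem \ref{thm:box}, the polytopes $\tau-G(a,b)$ form a regular subdivision of $\tau-K_n$ that is mixed with respect to this sum and has the face poset of the standard cubulation. Its maximal cells are those with
\begin{equation}\label{eq:maximal}
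a_1=0,\qquad 0\le a_k\le k-2\quad(k\ge2),\qquad b=a+(0,1,\dots,1).
\end{equation}

We match these with the elements of $L$. Since $s_{i+1}\cdots s_{n-1}=c_{[i+2,n]}$, the conditions defining $L$ say that $v_i=c_{A_i}$ for a chain $A_1\supseteq\dots\supseteq A_n$ with $A_i\subseteq[i+2,n]$. Such chains correspond bijectively to the vectors $a$ in \eqref{eq:maximal}, via $A_i=J_i(a)$ and $a_k=\#\{i:k\in A_i\}$. For the corresponding $b$, we have $J_1(b)=[2,n]$ and $J_i(b)=A_{i-1}$ for $i\ge2$. Also $u_0\sigma_1=c_{[2,n]}\alpha_1$, and $u_{i-1}\sigma_i=v_{i-1}\alpha_i$ for $i\ge2$. Therefore
\[
u_i=c_{J_i(a)}\alpha_i,\qquad u_{i-1}\sigma_i=c_{J_i(b)}\alpha_i\qquad(1\le i\le n).
\]
Lemma \ref{lem:bruhat} now gives $\tilde P_{u_i,\,u_{i-1}\sigma_i}=\tau_i-F_i(J_i(a),J_i(b))$, so $C_{u_\bullet}=\tau-G(a,b)$. This proves (2).

The faces of a cell are exactly the cells it contains, so each $C_{u_\bullet}$ has the face poset of an $(n-1)$-cube. The box has $(n-1)!$ unit cubes and $n!$ integer points, which proves (3).
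\end{proof}

\subsection{Trees and bracket vectors}\label{sub:bracket}

We close with a short proof of the compatibility with bracket vectors found in \cite[\S3.4]{GU26}. It is not needed for Theorem \ref{thm:main}.

Let $T$ be a binary tree whose $n$ internal vertices are labeled in infix order, so that the subtree rooted at $k$ carries an interval of labels $[l_k,r_k]$. Loday's vertex $x(T)$ has coordinates $x(T)_k=(k-l_k+1)(r_k-k+1)$. The \textbf{complemented bracket vector} of $T$ is $(l_1-1,\dots,l_n-1)$.

\begin{prop}
If $d$ is the complemented bracket vector of $T$, then $G(d,d)=\{x(T)\}$.
\end{prop}

\begin{proof}
Choose $z\in\R^n$ with distinct coordinates that decrease from parent to child. Then $z_k$ is the largest coordinate on $[l_k,r_k]$. The labels $l_k-1$ and $r_k+1$, when they lie in $[1,n]$, are ancestors of $k$ and so carry larger coordinates. Thus the maximum of $z$ on $[i,j]$ occurs at $k$ if and only if $l_k\le i\le k\le j\le r_k$. Counting these intervals in \eqref{eq:loday} gives $K_n^z=\{x(T)\}$.

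For $k>i$, it also follows that $z_k<\max_{i\le l<k}z_l$ exactly when $i<l_k$, that is, when $k\in J_i(d)$. By Lemma \ref{lem:faces} we get $P_i^z=F_i(J_i(d),J_i(d))$, and summing over $i$ gives $K_n^z=G(d,d)$.
\end{proof}

\end{document}
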